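\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{classical}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{Volumetric selection by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dillon proved that, given finitely many convex sets of volume 1 in $\R^d$, a single set of volume $4^{-d^2(1+o(1))}$ lies in the convex hulls of a positive fraction of their $(d+1)$-tuples. We deduce this from the ordinary point selection theorem in about a page, with the larger volume $d^{-3d(1+o(1))}$. The main step is to reflect a vertex of a simplex through a point of that simplex. No quantitative Helly, Tverberg, or Steinitz theorem is used.

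Applied to Pach's theorem, the same reflection gives homogeneous selection with volume for $d+1$ color classes, which confirms two conjectures of Dillon. A pigeonhole argument then brings the volume arbitrarily close to 1.
\end{abstract}

\section{Overview}

However $n$ points are placed in $\R^d$, a constant fraction of the simplices they span have a point in common. This is B\'ar\'any's \emph{point selection theorem}, which we will use in its form for measures.

\begin{theorem*}[Point selection; B\'ar\'any \cite{barany}]
Let $x_0,\dots,x_d$ be independent samples from a Borel probability measure on $\R^d$. Some fixed point lies in $\conv(x_0,\dots,x_d)$ with probability at least $b_d:=(8d+8)^{-(d+1)}$.
\end{theorem*}

Can the common point be enlarged to a set of definite volume if the vertices are themselves sets of definite volume? Dillon \cite[Theorem 1]{dillon} showed that it can, with volume $4^{-d^2(1+o(1))}$. Our main purpose is to give a short proof of his theorem. The proof also improves the bound.

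\begin{theorem}[Selection with volume]\label{thm:main}
Let $\F$ be a finite family of convex sets of volume $1$ in $\R^d$. Some parallelepiped of volume at least $d^{-3d(1+o(1))}$ lies in $\conv(\G)$ for at least $c_d\binom{|\F|}{d+1}$ of the subfamilies $\G\in\binom{\F}{d+1}$.
\end{theorem}

Here is the idea. Sample the vertices from the members of $\F$, and put the selected point at the origin. In a simplex containing the origin, some vertex carries barycentric weight at least $\frac1{d+1}$. Multiplication by $-\frac1d$ sends this vertex into the pyramid spanned by the origin and the opposite facet. That pyramid stays in the simplex if we exchange the vertex for any other that keeps the origin inside. Thus the reflection of one sample often lies in a simplex spanned by \emph{other} samples. Since the samples are spread over a large volume, so are their reflections.

Dillon's second main result \cite[Theorem 4]{dillon} is a volumetric form of Pach's homogeneous selection theorem \cite{pach}. He obtains it from a colorful statement with $\frac12d(d+3)$ color classes, and conjectures that $d+1$ classes are enough \cite[Conjecture 2]{dillon}. Reflection proves this too.

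\begin{theorem}[Colorful homogeneous selection with volume]\label{thm:hom}
Let $0<\eta<1$, and let $\F_0,\dots,\F_d$ be nonempty finite families of convex sets of volume $1$ in $\R^d$. There are subfamilies $\G_i\subseteq\F_i$ with $|\G_i|\ge c_{d,\eta}|\F_i|$ and a convex set $E$ of volume at least $1-\eta$ such that $E\subseteq\conv(G_0,\dots,G_d)$ whenever $G_i\in\G_i$ for all $i$.
\end{theorem}

Splitting one family into $d+1$ nearly equal parts recovers Dillon's homogeneous theorem. Taking all the families equal shows that, at the expense of the constant $c_d$, almost no volume need be lost in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:sharp}
For every $0<\eta<1$, Theorem~\ref{thm:main} holds with a convex set of volume at least $1-\eta$ in place of the parallelepiped, and $c_{d,\eta}$ in place of $c_d$.
\end{corollary}

For $d\ge2$ one cannot take $\eta=0$; an example closes Section~\ref{sec:hom}.

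\subsection*{Applications}

Selection theorems give weak $\varepsilon$-nets through the greedy algorithm of Alon, B\'ar\'any, F\"uredi, and Kleitman \cite{abfk}. Dillon's nets \cite[Theorem 5]{dillon} trade the number of sets against their volume. Corollary~\ref{cor:sharp} attains his smallest exponent with nearly full volume.

\begin{corollary}[Weak $\varepsilon$-nets]\label{cor:nets}
Let $0<\varepsilon,\eta<1$, and let $\F$ be as in Theorem~\ref{thm:main}. There are $O_{d,\eta}(\varepsilon^{-(d+1)})$ sets of volume at least $1-\eta$ such that $\conv(\F')$ contains one of them for each $\F'\subseteq\F$ with $|\F'|\ge\varepsilon|\F|$.
\end{corollary}

Theorem~\ref{thm:hom} also contains a colorful Tverberg theorem. If each $\F_i$ has at least $r/c_{d,\eta}$ members, then $\G_0,\dots,\G_d$ have $r$ disjoint transversals, and the hull of each contains $E$. Additional color classes only enlarge these hulls, so this proves \cite[Conjecture 1]{dillon}, which asks for $2d$ classes and any positive volume depending only on $d$.

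\subsection*{Related work}

Rolnick and Sober\'on \cite{rs} and Jung and Nasz\'odi \cite{jn} proved volumetric selection theorems for larger tuples, the former with volume close to 1. For $(d+1)$-tuples, the only earlier proof we know is Dillon's. It passes to John ellipsoids, applies the Tverberg theorem for ellipsoids of Sarkar, Xue, and Sober\'on \cite{sxs}, reduces the parts to $2d$ sets by the quantitative Steinitz theorem of Ivanov and Nasz\'odi \cite{in}, reduces them to $d+1$ sets by a hyperplane arrangement, and ends with a fractional Helly theorem for ellipsoids. Our proof of Theorem~\ref{thm:main} needs none of these steps.

Several of our devices are borrowed. Dillon sums volume over a family to get a measure, and bisects such measures, in his same-type lemma. The factor $-\frac1d$ is familiar from the inclusion $-\frac1dK\subseteq K$ for a convex body with centroid at the origin. Enclosing vectors in a parallelepiped generated by $d$ of them is the idea of Auerbach's lemma, and our averaging step is in the spirit of dependent random choice \cite{fs}. In Section~\ref{sec:hom}, the use of $d+1$ cuts, each omitting one color, resembles the separation step of Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a, and Tancer \cite{kkppt}, and the final pigeonhole adapts a compactness argument of Frankl, Jung, and Tomon \cite[Section 3]{fjt}.

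\subsection*{Structure of the paper}

Section~\ref{sec:sel} contains the whole proof of Theorem~\ref{thm:main}, followed by the greedy algorithm. Section~\ref{sec:hom} proves Theorem~\ref{thm:hom} and Corollary~\ref{cor:sharp}, and Section~\ref{sec:further} treats diameter and surface area. The appendix states the outside results we use. It also includes a short proof of point selection with the constant $b_d$, so that Theorem~\ref{thm:main} rests only on Carath\'eodory's theorem and the centerpoint theorem.

The convex hull of several sets means the hull of their union, and $o(1)$ refers to $d\to\infty$. Constants such as $c_d$ and $c_{d,\eta}$ are positive, depend only on their subscripts, and may change between statements. Simplices and parallelepipeds are allowed to be degenerate. To a nonempty finite family $\F$ of sets of volume 1 we attach the probability measure
\[
    \mu_\F(A):=\frac1{|\F|}\sum_{F\in\F}\vol(A\cap F),
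    \qquad\text{which satisfies}\qquad \mu_\F(A)\le\vol(A).
\]

\section{Selection theorems and weak $\varepsilon$-nets}\label{sec:sel}

\subsection*{Selection theorems}

We begin with the reflection.

\begin{lemma}\label{lem:reflect}
Let $x_0,\dots,x_d\in\R^d$, and put $R:=\conv(0,-dx_1,\dots,-dx_d)$.
\begin{enumerate}
    \item[\textup{(a)}] If $0=\sum_{i=0}^d\lambda_ix_i$ is a convex combination with $\lambda_0\ge\frac1{d+1}$, then $x_0\in R$.
    \item[\textup{(b)}] If $x_0\in R$, then $-\frac1dR\subseteq\conv(x_0,\dots,x_d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $x_0=\sum_{i=1}^d\frac{\lambda_i}{d\lambda_0}(-dx_i)$, and these coefficients sum to $\frac{1-\lambda_0}{d\lambda_0}\le1$.

(b) Here $x_0+\sum_{i=1}^dt_ix_i=0$ for some $t_i\ge0$. So $\conv(x_0,\dots,x_d)$ contains $0$, and hence contains $\conv(0,x_1,\dots,x_d)=-\frac1dR$.
\end{proof}

For random vertices, part (a) will show that $R$ has large measure on average. To find a \emph{fixed} large set that often lies in $R$, we draw $d$ more samples. Set
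\[
    p:=\frac{b_d}{d+1}\qquad\text{and}\qquad v:=\frac{p}{2(d+1)}=d^{-d(1+o(1))}.
\]

\begin{proposition}\label{prop:measure}
Let $x_0,\dots,x_d$ be independent samples from a Borel probability measure $\mu$ on $\R^d$. There are a parallelepiped $P$ with $\mu(P)\ge v$ and a translate $E$ of $\frac1{2d^2}P$ such that
\[
    \PP\big(E\subseteq\conv(x_0,\dots,x_d)\big)\ge p^dv.
\]
\end{proposition}
\begin{proof}
Take the point given by the point selection theorem as the origin, and define $R$ as in Lemma~\ref{lem:reflect}. A convex combination of $d+1$ points has a coefficient of at least $\frac1{d+1}$, so symmetry and Lemma~\ref{lem:reflect}(a) give
\begin{equation}\label{eq:mean}
    \E\,\mu(R)=\PP(x_0\in R)\ge\frac{b_d}{d+1}=p.
\end{equation}

Draw further independent samples $y_1,\dots,y_d$ from $\mu$. Let $P:=\{\sum_i t_iy_i:|t_i|\le1\}$, and let $A$ be the event that $x_0,y_1,\dots,y_d$ all lie in $R$. For the moment, condition on $x_1,\dots,x_d$ and write $m:=\mu(R)$, so that $A$ has probability $m^{d+1}$. The $d+1$ vectors $x_0,y_1,\dots,y_d$ are linearly dependent. Dividing a dependence by its coefficient of largest absolute value expresses one of them as a combination of the others with coefficients in $[-1,1]$. By symmetry,
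\[
    \PP(A\text{ and }x_0\in P)\ge\frac{m^{d+1}}{d+1}.
\]
On the other hand, drawing $x_0$ last shows that
\[
    \PP\big(A\text{ and }x_0\in P\text{ and }\mu(P)<v\big)\le m^dv.
\]
Hence $\PP(A\text{ and }\mu(P)\ge v)\ge f(m)$, where $f(m):=m^d\max\{\frac m{d+1}-v,\,0\}$.

Now remove the conditioning. Both factors of $f$ are nonnegative, nondecreasing, and convex on $[0,1]$, so the same is true of $f$. By Jensen's inequality and \eqref{eq:mean},
\[
    \PP\big(A\text{ and }\mu(P)\ge v\big)\ge f(p)=p^dv.
\]
We can therefore fix $y_1,\dots,y_d$ so that $\mu(P)\ge v$ and $A$ has probability at least $p^dv$ over the choice of $x_0,\dots,x_d$. The set $Q:=\{\frac1d\sum_i t_iy_i:0\le t_i\le1\}$ is a translate of $\frac1{2d}P$ inside $\conv(0,y_1,\dots,y_d)$. Whenever $A$ occurs, $R$ contains both $Q$ and $x_0$, so Lemma~\ref{lem:reflect}(b) puts $E:=-\frac1dQ$ inside $\conv(x_0,\dots,x_d)$. Since $P=-P$, this $E$ is a translate of $\frac1{2d^2}P$.
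\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $|\F|\ge d+1$. Apply Proposition~\ref{prop:measure} to $\mu_\F$. Since $\vol(P)\ge\mu_\F(P)\ge v$, we have
\[
    \vol(E)\ge(2d^2)^{-d}\,v=d^{-3d(1+o(1))}.
\]
Generate each $x_i$ by choosing $F_i\in\F$ uniformly and then a uniform point of $F_i$. If there are repetitions, complete $\{F_0,\dots,F_d\}$ to a $(d+1)$-element subfamily by adding uniformly random new members. By symmetry, the resulting subfamily $\G$ is uniform in $\binom{\F}{d+1}$. Its hull contains $x_0,\dots,x_d$, and so contains $E$ with probability at least $c_d:=p^dv$.
\end{proof}

\subsection*{Weak $\varepsilon$-nets}

The following standard argument \cite{abfk} works with any selection theorem for $(d+1)$-tuples. We run it with Corollary~\ref{cor:sharp}, which is proved in the next section.

\begin{proof}[Proof of Corollary~\ref{cor:nets}]
Let $n:=|\F|$. If $\varepsilon n<d+1$, then $\F$ itself is a small enough net. Otherwise, start with an empty net. While some $\F'\subseteq\F$ with $|\F'|\ge\varepsilon n$ has no set of the net in its hull, add the set that Corollary~\ref{cor:sharp} provides for $\F'$. The new set lies in the hulls of at least $c_{d,\eta}(\varepsilon n/(d+1))^{d+1}$ tuples whose hulls contained no earlier set. There are at most $n^{d+1}$ tuples in all, so the process stops after $O_{d,\eta}(\varepsilon^{-(d+1)})$ steps.
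\end{proof}

\section{Homogeneous selection}\label{sec:hom}

We now start from Pach's theorem instead of B\'ar\'any's. If the heavy vertex always has the same color, we can reflect that entire color class at once.

\subsection{Two lemmas}

\subsubsection*{Reflecting a color class}

\begin{lemma}\label{lem:class}
Let $\mu_0,\dots,\mu_d$ be absolutely continuous probability measures on $\R^d$. There are Borel sets $Y_i$ with $\mu_i(Y_i)\ge\delta_d$, an index $k$, and a translate of $-\frac1d\conv(Y_k)$ that lies in $\conv(x_0,\dots,x_d)$ for all choices of $x_i\in Y_i$.
\end{lemma}
\begin{proof}
Pach's theorem (Theorem~\ref{thm:pach}) gives sets $Y_i$ with $\mu_i(Y_i)\ge\gamma_d$ and a point, which we take as the origin, such that every choice of $x_i\in Y_i$ admits a convex combination
\begin{equation}\label{eq:comb}
    0=\lambda_0x_0+\dots+\lambda_dx_d.
\end{equation}

For $k=0,\dots,d$ in turn, we shrink the sets as follows. The ham sandwich theorem (Theorem~\ref{thm:ham}) gives a hyperplane $\{\ell=t\}$, with $\ell$ linear and $t\ge0$, that bisects $\mu_i|_{Y_i}$ for every $i\ne k$. Cut those $d$ sets along this hyperplane, and cut $Y_k$ along $\{\ell=-dt\}$. Then keep the open upper parts of all $d+1$ sets, or the open lower parts of all of them, so as to retain at least half the measure of $Y_k$. If we keep the upper parts, applying $\ell$ to any remaining combination \eqref{eq:comb} gives
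\[
    0>(1-\lambda_k)t-\lambda_k\,dt=t\big(1-(d+1)\lambda_k\big),
\]
so $\lambda_k>\frac1{d+1}$. If we keep the lower parts, the inequality is reversed and $\lambda_k<\frac1{d+1}$.

At the end, $\mu_i(Y_i)\ge\delta_d:=2^{-(d+1)}\gamma_d$ for all $i$. The coefficients in \eqref{eq:comb} sum to 1, so some round $k$ kept the upper parts; relabel so that $k=0$. Given $x_i\in Y_i$, apply Lemma~\ref{lem:reflect}(a) to $y,x_1,\dots,x_d$ for each $y\in Y_0$. This shows that $Y_0\subseteq R$, and in particular that $x_0\in R$. By Lemma~\ref{lem:reflect}(b),
\[
    -\tfrac1d\conv(Y_0)\subseteq-\tfrac1dR\subseteq\conv(x_0,\dots,x_d).\qedhere
\]
\end{proof}

\subsubsection*{Concentrated families}

The second lemma serves only to raise the volume from a positive constant to $1-\eta$.

\begin{lemma}\label{lem:pigeon}
Let $\F$ be a nonempty finite family of convex sets of volume $1$ in $\R^d$, and let $0<\delta,\eta<1$. If some convex set $C$ has $\vol(C)\le d^d$ and $\mu_\F(C)\ge\delta$, then at least $c_{d,\delta,\eta}|\F|$ members of $\F$ have an intersection of volume at least $1-\eta$.
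\end{lemma}
\begin{proof}
We use a standard estimate: if a convex set lies in a ball of radius $r$, then its points within distance $s$ of its boundary have volume $O_d(sr^{d-1})$. (Integrate the surface areas of its inner parallel bodies, each of which is at most that of the ball.)

By John's theorem (Theorem~\ref{thm:john}), after a volume-preserving affine map, $C$ lies in a ball whose radius depends only on $d$. At least $\frac\delta2|\F|$ members $F$ satisfy $\vol(F\cap C)\ge\frac\delta2$; discard the others. By the estimate, each remaining $F\cap C$ contains a ball of radius $\rho_{d,\delta}$. A point of $F$ at distance $h$ from the center of this ball spans, together with the ball, a subset of $F$ of volume $\Omega_d(h\rho_{d,\delta}^{d-1})$. As $\vol(F)=1$, this bounds $h$. So all remaining members lie in one ball of radius $r_{d,\delta}$.

Tile $\R^d$ by cubes of diameter $s$, and let $U(F)$ be the union of the cubes contained in $F$. Every point of $F\setminus U(F)$ is within distance $s$ of the boundary of $F$, so $\vol(U(F))\ge1-\eta$ for a suitable $s=s_{d,\delta,\eta}$. The number of possible sets $U(F)$ is bounded in terms of $d$, $\delta$, and $\eta$. Take the members with the most common one.
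\end{proof}

\subsection{Proof of the homogeneous theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Apply Lemma~\ref{lem:class} with $\mu_i=\mu_{\F_i}$. Put $C:=\conv(Y_k)$, and let $E$ be the resulting translate of $-\frac1dC$. Let $\G_i$ consist of the members of $\F_i$ that meet $Y_i$. Then $|\G_i|\ge\mu_i(Y_i)|\F_i|\ge\delta_d|\F_i|$, and $E\subseteq\conv(G_0,\dots,G_d)$ for all choices of $G_i\in\G_i$. Moreover,
\[
    \vol(E)=d^{-d}\vol(C)\ge d^{-d}\mu_k(Y_k)\ge d^{-d}\delta_d.
\]
This already proves Dillon's homogeneous theorem and his two conjectures.

If $\vol(C)\ge d^d$, then $\vol(E)\ge1$ and we are done. Otherwise, apply Lemma~\ref{lem:pigeon} to $\F_k$ and $C$. In that case we instead let $\G_k$ be the subfamily it provides, let $E:=\bigcap\G_k$, and let $\G_i:=\F_i$ for $i\ne k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Assume $|\F|\ge d+1$, and apply Theorem~\ref{thm:hom} with every $\F_i=\F$. Independent uniform members $F_0,\dots,F_d$ of $\F$ satisfy $E\subseteq\conv(F_0,\dots,F_d)$ with probability at least $c_{d,\eta}^{\,d+1}$. Complete them to a uniform $(d+1)$-element subfamily as in the proof of Theorem~\ref{thm:main}.
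\end{proof}

\begin{remark}[Volume 1 is not attainable]
Let $d\ge2$. In a ball, choose disjoint congruent caps $C_J$, one for each $J\subseteq\{1,\dots,n\}$. Let $F_i$ be the convex set obtained by removing the caps with $i\in J$. Each $F_i$ lacks exactly half the caps, so we may scale to make all the volumes 1. The hull of $\{F_i:i\in I\}$ misses $C_J$ whenever $I\subseteq J$. For large $n$, any fixed positive fraction of the $(d+1)$-tuples $I$ includes $2^{d+1}$ pairwise disjoint ones. The proportion of sets $J$ containing none of these is $(1-2^{-(d+1)})^{2^{d+1}}<\frac12$. The intersection of the corresponding hulls thus misses more than half the caps, and has volume less than 1.
\end{remark}

\section{Other quantitative parameters}\label{sec:further}

Proposition~\ref{prop:measure} makes no mention of volume. Dillon's selection theorems for diameter and surface area \cite[Section 4.1]{dillon} follow from it by changing the measure.

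\begin{theorem}
Let $d\ge2$, and let $\F$ be a finite family of convex sets of diameter $1$ in $\R^d$. Some convex set of diameter at least $v/(4d^2)=d^{-d(1+o(1))}$ lies in the hulls of at least $p^dv\binom{|\F|}{d+1}$ of the $(d+1)$-element subfamilies. For convex bodies of surface area $1$, the same holds with a convex set of surface area at least $(2d^2)^{-(d-1)}v$.
\end{theorem}
\begin{proof}
For diameter, choose a segment of length $\frac12$ in each member, and let $\mu$ be the average of the uniform measures on these segments. Then $\mu(P)\le2\diam(P)$ for every parallelepiped $P$. For surface area, let $\mu$ be the average of the surface measures on the boundaries of the members. Since $P\cap\partial F\subseteq\partial(P\cap F)$ and surface area is monotone on convex sets, $\mu(P)$ is at most the surface area of $P$. In either case, take $E$ from Proposition~\ref{prop:measure} and pass to a uniform subfamily as in the proof of Theorem~\ref{thm:main}.
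\end{proof}

\section{Open problems}

Corollary~\ref{cor:sharp} settles how much volume can be selected, but its constant comes from a crude pigeonhole argument. The remark above shows that the constant must tend to 0 with $\eta$ when $d\ge2$.

\begin{question}
For fixed $d$, how fast does the best constant $c_{d,\eta}$ in Corollary~\ref{cor:sharp} decay as $\eta\to0$?
\end{question}

Lemma~\ref{lem:class} assumes absolute continuity, so we have not reproved Dillon's homogeneous theorem for diameter. Lemma~\ref{lem:pigeon} is also special to volume, since it relies on affine invariance.

\begin{question}
What is the largest diameter that can be guaranteed for a set lying in the hulls of a positive fraction of the $(d+1)$-tuples of a family of unit segments?
\end{question}

\appendix
\section{Background theorems}

\subsection*{For Section~\ref{sec:sel}}

\begin{classical}[Centerpoint theorem; Rado \cite{rado}]\label{thm:center}
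Every Borel probability measure on $\R^d$ has a point $z$ such that each closed half-space containing $z$ has measure at least $\frac1{d+1}$.
\end{classical}

It is known that a centerpoint can serve as the selected point \cite{wagner}. We verify the constant $b_d$ by the sampling argument of \cite{gw}.

\begin{proof}[Proof of the point selection theorem]
Let $z$ be a centerpoint, put $N:=2(d+1)^2$, and draw independent samples $x_1,\dots,x_{N+1}$. Call an index \emph{essential} if deleting its sample increases the distance from $z$ to the hull. By Carath\'eodory's theorem, the point of the hull nearest to $z$ is a convex combination of $d+1$ samples, so at most $d+1$ indices are essential. By symmetry, $N+1$ is essential with probability at most $\frac{d+1}{N+1}$.

Suppose that $z\notin\conv(x_1,\dots,x_N)$, and let $q$ be the point of this hull nearest to $z$. With probability at least $\frac1{d+1}$ we have $\langle x_{N+1}-z,\,q-z\rangle\le0$. A small step from $q$ toward $x_{N+1}$ then decreases the distance to $z$, so $N+1$ is essential. Therefore
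\[
    \PP\big(z\notin\conv(x_1,\dots,x_N)\big)\le\frac{(d+1)^2}{N+1}<\frac12.
\]
Carath\'eodory's theorem and the union bound now give
\[
    \PP\big(z\in\conv(x_1,\dots,x_{d+1})\big)\ge\frac12\binom N{d+1}^{-1}\ge\frac12\big(2e(d+1)\big)^{-(d+1)}\ge b_d.\qedhere
\]
\end{proof}

\subsection*{For Section~\ref{sec:hom}}

\begin{classical}[{Pach \cite{pach}; for measures, \cite[Theorem 5]{kkppt}}]\label{thm:pach}
Let $\mu_0,\dots,\mu_d$ be Borel probability measures on $\R^d$. There are Borel sets $Y_i$ with $\mu_i(Y_i)\ge\gamma_d:=2^{-2^{d^2+3d}}$ and a point that lies in $\conv(x_0,\dots,x_d)$ for all choices of $x_i\in Y_i$.
\end{classical}

\begin{classical}[Ham sandwich theorem \cite{st}]\label{thm:ham}
Any $d$ finite, absolutely continuous measures on $\R^d$ can be bisected simultaneously by one hyperplane.
\end{classical}

\begin{classical}[John \cite{john}]\label{thm:john}
A convex set $C\subseteq\R^d$ of finite positive volume lies in an ellipsoid of volume at most $d^d\vol(C)$.
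\end{classical}

\end{document}
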